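\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\oo}{\mathcal{O}}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{On Shimura curves in non-arithmetic ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every compact ball quotient whose lattice is realized over a quartic CM field contains a totally geodesic Shimura curve, whether or not the lattice is arithmetic. For surfaces there is no further hypothesis, while in dimension $n\geq 3$ we assume that the lattice has a modular embedding. In the non-arithmetic case, every rational point of the sphere at infinity lies on the boundary of a lift of such a curve. Thus Shimura curves take the place of the cusps which Godement's criterion would predict. As an application, a non-arithmetic surface of this kind carries a big and nef divisor whose null locus is a non-empty disjoint union of smooth Shimura curves.
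\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The existence of non-arithmetic complex hyperbolic lattices was discovered by Mostow in 1980 \cite{Mos}. More examples were found later \cite{DM, DPP, Der}, all in dimension two or three and all built from complex reflections. Because of the mirrors of the reflections, the corresponding ball quotients contain totally geodesic subvarieties. By \cite{BFMS} and \cite{BU}, a non-arithmetic ball quotient has only finitely many maximal ones, but these theorems do not say whether it must have any. The purpose of this paper is to prove an existence theorem which makes no reference to the way the lattice is constructed.

We consider the smallest trace fields which a non-arithmetic lattice can have, namely the real quadratic ones. More precisely, we consider lattices \emph{realized over a quartic CM field} $E$: up to finite index, they consist of integral matrices preserving a Hermitian form on $V=E^{n+1}$. A \emph{modular embedding} is an equivariant holomorphic map from the ball to the symmetric domain of the Galois conjugate form. See Section \ref{lattices} for the definitions. By a \emph{Shimura curve} we mean a compact immersed totally geodesic complex curve uniformized by an arithmetic Fuchsian group. Our main theorem reads as follows.

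\begin{theorem}\label{main}
Let $X=\Gamma\backslash\hh^{n}$ be a compact complex hyperbolic manifold of dimension $n\geq 2$, with $\Gamma$ realized over a quartic CM field. If $n\geq 3$, assume that $\Gamma$ has a modular embedding. Then $X$ contains a Shimura curve.
\end{theorem}

For arithmetic $\Gamma$ this is classical. What is new is that a non-arithmetic lattice is forced to contain an arithmetic Fuchsian group.\\

The curves arise from the question of when a ball quotient has cusps. When it does, and it has a smooth toroidal compactification, the canonical divisor of the latter is by now well understood. It is nef for $n\geq 3$ by G.~and L.~F.~Di Cerbo \cite{DD}, and its ampleness is studied in \cite{BT} and \cite{MY}. Arithmeticity plays no role in \cite{DD} and \cite{BT}. On the other hand, the cusps themselves are predicted by algebra only for arithmetic lattices. By Godement's criterion, the quotient by an arithmetic subgroup of $\SU(V)$ is compact exactly when $V$ has no isotropic line, and every isotropic line is a cusp. In dimension one, McMullen showed that part of this picture survives without arithmeticity.

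\begin{theorem}[McMullen \cite{McM2}]\label{mcmullen}
Let $k$ be a real quadratic field and let $\Gamma\leq\SL_{2}(\oo_{k})$ be a non-arithmetic Fuchsian lattice with a modular embedding. Then every point of $\mathbb{P}^{1}(k)$ is a cusp of $\Gamma$. In particular, $\Gamma$ is not cocompact.
\end{theorem}

In dimension two the analogous statement is false: one of the Deligne--Mostow lattices is cocompact, non-arithmetic and realized over $\qq(\zeta_{12})$, see Remark \ref{example}. The isotropic lines of $V$ are then dense in the sphere at infinity, and none of them is a cusp. Theorem \ref{main} follows from a description of what they are instead. Let $k$ be the real quadratic subfield of $E$.

\begin{theorem}\label{rational}
Let $X$ be as in Theorem \ref{main}, and suppose that $V$ is indefinite at both real places of $k$. This is always the case if $\Gamma$ is non-arithmetic. Then $V$ has isotropic lines, and each of them is fixed by a loxodromic element of $\Gamma$. The complex geodesic containing the axis of this element covers a Shimura curve in $X$, associated to a quaternion division algebra over $\qq$ which is split by $k$.
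\end{theorem}

The starting point of the proof is McMullen's idea, from \cite{McM1} and \cite{McM2}, that the product of the two Hodge norms of a rational vector decreases along the geodesic pointing to it. For a non-arithmetic curve the decrease is strict, and it pushes the geodesic into a cusp. In higher dimensions the Schwarz lemma may be an equality in some directions only. We show that compactness forces such directions to exist, that they come from planes defined over $E$, and that they close up in $X$.\\

As a first application, we show that when the conjugate domain is again a ball, $X$ contains a canonical subvariety $D$ which behaves like the boundary of a toroidal compactification. The next statement should be compared with the positivity properties of the log-canonical divisor in Proposition 2.1 of \cite{DD}.

\begin{theorem}\label{positivity}
Let $X$ be as in Theorem \ref{main}. Suppose that $\Gamma$ is non-arithmetic and that the conjugate form has signature $(n,1)$ or $(1,n)$. Then there are a non-empty finite disjoint union $D\subsetneq X$ of smooth totally geodesic subvarieties of positive dimension, and a big and nef line bundle $R$ on $X$, such that:
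\begin{enumerate}
\item for an irreducible curve $C\subset X$, we have $R\cdot C=0$ if and only if $C\subseteq D$;
\item each isotropic line of $V$ lies on the boundary of a component of the preimage of $D$ in $\hh^{n}$.
\end{enumerate}
In particular, $R$ is not ample and the Picard number $\rho(X)$ is at least two.
\end{theorem}

For surfaces, the hypotheses on the signature and on the modular embedding both hold automatically.

\begin{corollary}\label{surfaces}
Let $X$ be a compact complex hyperbolic surface whose lattice is non-arithmetic and realized over a quartic CM field. Then the components of $D$ are smooth Shimura curves of negative self-intersection. Moreover, there are a constant $c>0$ and finite \'etale covers $X_{p}\rightarrow X$ of unbounded degree such that
\[
\rho(X_{p})\geq c\cdot c_{2}(X_{p})^{13/16}.
\]
\end{corollary}

Hence, among the compact surfaces realized over quartic CM fields, those with no negative curve are arithmetic. For earlier work on the arithmeticity of surfaces of Picard number one, motivated by fake projective planes, see Klingler \cite{Kli} and Yeung \cite{Yeu}.

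These results fall short of the central problem of the subject, which is to decide whether non-arithmetic lattices exist for $n\geq 4$. They do not apply to trace fields of degree at least three, nor to unitary groups over division algebras. They do restrict where new examples can be found, and they suggest the following.

\begin{question}
Does every compact non-arithmetic ball quotient of dimension $n\geq 2$ contain a Shimura curve?
\end{question}

Section \ref{preliminaries} introduces the lattices we work with and collects the facts we need on Hodge norms, including the equality case of the Schwarz lemma. Theorems \ref{rational} and \ref{main} are proved in Section \ref{existence}. Theorem \ref{positivity} and Corollary \ref{surfaces} are deduced in Section \ref{applications}.

\section{Preliminaries, Notations and a Schwarz Lemma}\label{preliminaries}

\subsection{Hodge norms and the Schwarz lemma}\label{norms}

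Let $(U,h)$ be a complex vector space with a non-degenerate Hermitian form, and let $\dd(U)$ be the space of its maximal negative subspaces. For $W\in\dd(U)$, let $C_{W}$ be the involution equal to $-1$ on $W$ and to $1$ on $W^{\perp}$. Then
\[
(u,u')_{W}:=h(C_{W}u,u')
\]
is positive definite. We denote by $\|\cdot\|_{W}$ the associated \emph{Hodge norm}. If $g$ preserves $h$, then $C_{gW}\,g=g\,C_{W}$ and $\|gu\|_{gW}=\|u\|_{W}$.

Taking graphs identifies $\dd(U)$ with $\{Z\in\Hom(W,W^{\perp}) : \|Z\|<1\}$, where $\|Z\|$ is the operator norm. We call these the coordinates centered at $W$. A tangent vector at $W$ is an element $T\in\Hom(W,W^{\perp})$. We set $S_{T}:=T+T^{*}$, where the adjoint is taken with respect to $(\cdot,\cdot)_{W}$. The operator $S_{T}$ is self-adjoint, has norm $\|T\|$ and anticommutes with $C_{W}$. Therefore $\exp(tS_{T})$ preserves $h$, and the curve $\exp(tS_{T})W$ is tangent to $T$. Since $\|u\|_{\exp(tS_{T})W}=\|\exp(-tS_{T})u\|_{W}$, the derivative of $\log\|u\|$ in the direction $T$ is
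\begin{equation}\label{derivative}
T\cdot\log\|u\|=-\frac{(S_{T}u,u)_{W}}{\|u\|^{2}_{W}},
\qquad\text{so that}\qquad \big|\,T\cdot\log\|u\|\,\big|\leq\|T\|.
\end{equation}

If $U$ has signature $(n,1)$, then $\dd(U)$ is the complex hyperbolic space $\hh^{n}$, and $\|T\|$ is its Riemannian norm. Let $T$ be a unit vector at $x\in\hh^{n}$. In the coordinates centered at $x$, the complex geodesic tangent to $T$ is $\{\zeta T:|\zeta|<1\}$, and the real geodesic is $c(t)=\exp(tS_{T})x=\tanh(t)T$. The endpoint of $c$ at $+\infty$ is the isotropic line $\cc v$ on which $S_{T}$ is the identity. Hence
\begin{equation}\label{decay}
\|v\|_{c(t)}=e^{-t}\|v\|_{c(0)}.
\end{equation}

The following form of the Schwarz lemma is standard. We include the proof because the equality case is essential for us.

\begin{lemma}\label{schwarz}
Let $f:\hh^{n}\rightarrow\dd(U)$ be holomorphic and let $T$ be a unit tangent vector at $x\in\hh^{n}$. Set $W=f(x)$ and $T'=df(T)$.
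\begin{enumerate}
\item We have $\|T'\|\leq 1$.
\item Suppose that $T'w=w'$ for unit vectors $w\in W$ and $w'\in W^{\perp}$, and let $Q=\cc w\oplus\cc w'$. Then for all $|\zeta|<1$,
\[
f(\zeta T)=\cc(w+\zeta w')\oplus W_{\zeta},\qquad\text{with}\quad W_{\zeta}\subseteq Q^{\perp}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f(\zeta T)$ as the graph of $Z(\zeta)\in\Hom(W,W^{\perp})$, so that $Z(0)=0$ and $Z'(0)=T'$. The classical Schwarz lemma, applied to the functions $(Z(\zeta)u,u')_{W}$ with $u$ and $u'$ unit vectors, gives $\|Z(\zeta)\|\leq|\zeta|$. This proves (1).

In (2), the function $(Z(\zeta)w,w')_{W}$ has derivative $1$ at the origin, so it equals $\zeta$. Together with $\|Z(\zeta)\|\leq|\zeta|$, this forces $Z(\zeta)w=\zeta w'$ and $Z(\zeta)^{*}w'=\bar{\zeta}w$. By the second equality, $Z(\zeta)$ maps $W\cap Q^{\perp}$ into $Q^{\perp}$. Thus its graph splits as claimed.
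\end{proof}

In the situation of (2), let $H$ be the complex geodesic tangent to $T$. We say that $f$ is \emph{isometric along $H$ with plane $Q$}. In this case $C_{f(y)}$ preserves $Q$ for every $y\in H$, and $y\mapsto f(y)\cap Q$ is a biholomorphism from $H$ onto the disc $\dd(Q)$.

\subsection{Lattices over quartic CM fields and their modular embeddings}\label{lattices}

Let $E$ be a totally imaginary quadratic extension of a real quadratic field $k$. Let $\sigma_{1},\sigma_{2}:E\rightarrow\cc$ be embeddings which extend the two real embeddings of $k$. Given a Hermitian space $(V,h)$ over $E$ and a subspace $P\subseteq V$, we write $V_{j}=V\otimes_{\sigma_{j}}\cc$ and $P_{j}=P\otimes_{\sigma_{j}}\cc$. A vector of $V$ and its images in $V_{1}$ and $V_{2}$ are denoted by the same letter. Throughout, $\Gamma\leq\PU(n,1)$ is a torsion free cocompact lattice, $n\geq 2$, and $X=\Gamma\backslash\hh^{n}$.

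\begin{definition}\label{realized}
We say that $\Gamma$ is realized over $E$ if there are a Hermitian space $V$ over $E$ with $V_{1}\cong\cc^{n,1}$, an $\oo_{E}$-lattice $\Lambda\subset V$, and a group $\Gamma_{0}\leq\SU(V)$ preserving $\Lambda$ whose image in $\PU(V_{1})$ is a finite index subgroup of $\Gamma$. A modular embedding is a $\Gamma_{0}$-equivariant holomorphic map
\[
f:\hh^{n}=\dd(V_{1})\rightarrow\dd(V_{2}),
\]
for one of the two complex conjugate choices of $\sigma_{2}$.
\end{definition}

After shrinking $\Gamma_{0}$, we assume that it is torsion free and we identify it with a normal subgroup of $\Gamma$. If $V_{2}$ is definite, then the stabilizer of $\Lambda$ in $\SU(V)$ is an arithmetic lattice in $\SU(V_{1})$, and so $\Gamma$ is arithmetic.

Let us comment on the scope of this definition. Every lattice in $\PU(n,1)$, $n\geq2$, has a totally real adjoint trace field and is virtually contained in the integral points of a form of $\PU(n,1)$ over that field. See \cite[Theorem 1.3.1]{BU} and \cite{BFMS}, which rely on \cite{Sim} and \cite{EG}. Thus Definition \ref{realized} includes all lattices with quadratic trace field for which this form is the unitary group of a Hermitian space over a field. Modular embeddings of the Deligne--Mostow lattices were constructed in \cite{CW}. For surfaces they always exist, by a theorem of Langer and Simpson.

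\begin{lemma}\label{automatic}
If $n=2$ and $\Gamma$ is realized over $E$, then $\Gamma$ has a modular embedding.
\end{lemma}

\begin{proof}
The representation of $\Gamma_{0}$ on $V_{1}$ is projectively faithful. It is Zariski dense in $\SL_{3}(\cc)$ by Borel's density theorem, and infinitesimally rigid by \cite{Weil}. These properties do not depend on the embedding of $E$, so they hold for $V_{2}$. By \cite[Lemma 4.5]{Sim}, $V_{2}$ underlies a polarized complex variation of Hodge structure on $\Gamma_{0}\backslash\hh^{2}$. By irreducibility, its polarization is a real multiple of $h$.

By \cite[Theorem 1.6]{LS}, a Zariski dense representation into $\SL_{3}(\cc)$ coming from a variation of type $(1,1,1)$ projectively factors through an orbicurve. This cannot happen here, since $\Gamma_{0}$ has cohomological dimension four and so does not embed in the fundamental group of an orbicurve. Hence there are at most two non-zero Hodge bundles.

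If there is one, then $\dd(V_{2})$ is a point. If there are two, one of them is a holomorphic subbundle, and its fibers are either maximal negative or maximal positive subspaces of $V_{2}$. In the first case it defines $f$. In the second case its orthogonal complement defines an antiholomorphic map, which becomes holomorphic once $\sigma_{2}$ is replaced by its conjugate.
\end{proof}

From now on we fix a modular embedding $f$. For $x\in\hh^{n}$ and $u\in V$, we define
\[
N(x,u):=\|u\|_{x}\cdot\|u\|_{f(x)},
\]
where the first norm is computed in $V_{1}$ and the second in $V_{2}$. For $\gamma\in\Gamma_{0}$ and $\lambda\in\oo_{k}^{*}$ we have
\begin{equation}\label{invariance}
N(\gamma x,\gamma u)=N(x,u),\qquad N(x,\lambda u)=N(x,u),
\end{equation}
the second equality because $|\sigma_{1}(\lambda)\sigma_{2}(\lambda)|=1$.

\begin{lemma}\label{finite}
Let $\Omega\subset\hh^{n}$ be compact and let $M>0$. Up to multiplication by $\oo_{k}^{*}$, there are finitely many non-zero $u\in\Lambda$ such that $N(x,u)\leq M$ for some $x\in\Omega$.
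\end{lemma}

\begin{proof}
Let $\epsilon\in\oo_{k}^{*}$ be a unit with $\sigma_{1}(\epsilon)>1$. Multiplying $u$ by a power of $\epsilon$, we can arrange that $1\leq\|u\|_{x}/\|u\|_{f(x)}\leq\sigma_{1}(\epsilon)^{2}$. Both norms are then bounded in terms of $M$ and $\epsilon$. Since $\Omega$ and $f(\Omega)$ are compact, $u$ lies in a fixed bounded subset of $V_{1}\oplus V_{2}=V\otimes_{\qq}\mathbb{R}$. We conclude because $\Lambda$ is discrete in this space.
\end{proof}

\section{Existence of Shimura curves}\label{existence}

We first prove that a complex geodesic along which $f$ is isometric covers a Shimura curve, provided that it is suitably defined over $E$. We then produce such a geodesic from each isotropic line. We fix a compact set $\Omega\subset\hh^{n}$ with $\Gamma_{0}\Omega=\hh^{n}$.

\begin{proposition}\label{closed}
Let $P\subset V$ be a plane such that $P_{1}$ has signature $(1,1)$, and let $H=\dd(P_{1})\subset\hh^{n}$. Suppose that $f$ is isometric along $H$ with plane $P_{2}$. Then $H$ covers a Shimura curve in $X$, associated to a quaternion division algebra $B$ over $\qq$. If $P$ contains an isotropic line, then $B\otimes_{\qq}k\cong M_{2}(k)$.
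\end{proposition}

\begin{proof}
Let $\Delta$ be the stabilizer of $H$ in $\Gamma_{0}$, which is also the stabilizer of $P$. We begin by showing that $\Delta\backslash H$ is compact. Choose a basis $u,u'\in\Lambda$ of $P$, and let $\delta\in k$ be the determinant of its Gram matrix for $h$. For $y\in H$, the involution $C_{y}$ preserves $P_{1}$ and the involution $C_{f(y)}$ preserves $P_{2}$. Hence the Hodge norms of $u\wedge u'$ are
\begin{equation}\label{wedge}
\|u\wedge u'\|_{y}^{2}=|\sigma_{1}(\delta)|,\qquad \|u\wedge u'\|_{f(y)}^{2}=|\sigma_{2}(\delta)|,
\end{equation}
independently of $y\in H$.

Suppose that $\gamma\in\Gamma_{0}$ and that $\gamma H$ contains a point $x\in\Omega$. By equivariance, the norms of $\gamma(u\wedge u')$ at $x$ and at $f(x)$ are again given by (\ref{wedge}). So $\gamma(u\wedge u')$ lies in a fixed bounded subset of $\bigwedge^{2}V_{1}\oplus\bigwedge^{2}V_{2}$. It also lies in the discrete subgroup $\bigwedge^{2}\Lambda$. Therefore only finitely many translates $\gamma_{1}H,\dots,\gamma_{s}H$ meet $\Omega$. Given $y\in H$, choose $\gamma\in\Gamma_{0}$ with $\gamma y\in\Omega$. Then $\gamma\in\gamma_{i}\Delta$ for some $i$, so that $y\in\Delta\gamma_{i}^{-1}\Omega$. This proves that $\Delta\backslash H$ is compact. As $\Gamma_{0}$ acts freely, $\Delta$ is a cocompact Fuchsian group acting on $H$.

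For $g\in\Delta$, set
\[
\tau(g):=\frac{\tr(g|_{P})^{2}}{\det(g|_{P})}\in E.
\]
This is an algebraic integer, because the eigenvalues of $g$ are units. The number $\sigma_{j}(\tau(g))$ is the square of the trace of $g$ as an automorphism of the disc $\dd(P_{j})$. In particular it is real, and so $\tau(g)\in k$. The biholomorphism $y\mapsto f(y)\cap P_{2}$ conjugates the actions of $\Delta$ on the two discs. Hence $\sigma_{1}(\tau(g))=\sigma_{2}(\tau(g))$, that is, $\tau(g)\in\zz$.

By Takeuchi's criterion \cite{Tak}, a Fuchsian lattice whose squared traces are rational integers is arithmetic. Its quaternion algebra $B$ is the $\qq$-algebra generated by the squares of its elements, normalized to have determinant one. Here these are the elements $(g|_{P})^{2}/\det(g|_{P})\in\SU(P)$. Since $\Delta$ is cocompact, $B$ is a division algebra.

Finally, suppose that $P$ contains an isotropic line. Then $P$ has a basis of isotropic vectors whose product is purely imaginary, and in this basis $\SU(P)=\SL_{2}(k)$. Thus $B\subset M_{2}(k)$, and $k$ splits $B$.
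\end{proof}

\begin{proof}[Proof of Theorem \ref{rational}]
By Lemma \ref{automatic} for $n=2$, and by hypothesis otherwise, we have a modular embedding $f$. The quadratic form $u\mapsto h(u,u)$ over $k$ has $2n+2\geq 6$ variables, and it is indefinite at both real places. By the Hasse--Minkowski theorem, $V$ has isotropic lines. Let $v\in\Lambda$ span any one of them.

We first find an element of $\Gamma_{0}$ fixing the line $Ev$. Let $c(t)$ be any unit speed geodesic in $\hh^{n}$ whose endpoint at $+\infty$ is $\cc v\subset V_{1}$. By (\ref{decay}), (\ref{derivative}) and Lemma \ref{schwarz},
\begin{equation}\label{monotone}
\frac{d}{dt}\log N(c(t),v)=-1+\frac{d}{dt}\log\|v\|_{f(c(t))}\leq-1+\|df(c'(t))\|\leq 0.
\end{equation}
For each integer $i\geq 0$, choose $\gamma_{i}\in\Gamma_{0}$ with $\gamma_{i}c(i)\in\Omega$. Since $c$ leaves every compact set, the sequence $\gamma_{i}$ takes infinitely many values. By (\ref{invariance}) and (\ref{monotone}),
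\[
N(\gamma_{i}c(i),\gamma_{i}v)=N(c(i),v)\leq N(c(0),v).
\]
By Lemma \ref{finite}, there are $\gamma_{i}\neq\gamma_{j}$ such that $\gamma_{i}v\in\oo_{k}^{*}\,\gamma_{j}v$. Thus $\gamma:=\gamma_{j}^{-1}\gamma_{i}$ is non-trivial, and
\[
\gamma v=\lambda v\qquad\text{for some }\lambda\in\oo_{k}^{*}.
\]

As $\Gamma_{0}$ is torsion free and cocompact, $\gamma$ is loxodromic. Let $\ell>0$ be its translation length. On $V_{1}$ it has two simple eigenvalues of absolute values $e^{\pm\ell}$, and their eigenlines are the only isotropic ones. Replacing $\gamma$ by its inverse if necessary, we have
\[
\sigma_{1}(\lambda)=\pm e^{\ell},\qquad\sigma_{2}(\lambda)=\pm e^{-\ell}.
\]
Since $\gamma$ is unitary and $\lambda$ is real, $\lambda^{-1}$ is also an eigenvalue. It is a simple root of the characteristic polynomial of $\gamma$ on $V$. Let $v'\in V$ be a corresponding eigenvector and set
\[
P:=Ev\oplus Ev'.
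\]
Then $H=\dd(P_{1})$ is the complex geodesic containing the axis of $\gamma$. By Proposition \ref{closed}, it is enough to show that $f$ is isometric along $H$ with plane $P_{2}$.

Parametrize the axis by a unit speed geodesic $a(t)$ ending at $\cc v$, so that $\gamma a(t)=a(t+\ell)$. By (\ref{invariance}),
\[
N(a(t+\ell),v)=N(a(t),\lambda^{-1}v)=N(a(t),v).
\]
So $N(a(t),v)$ is periodic. It is also non-increasing by (\ref{monotone}), hence it is constant. In other words, $\log\|v\|_{f(a(t))}$ has derivative $1$.

We now work in $V_{2}$. Set $W=f(a(0))$, $T'=df(a'(0))$ and $S=S_{T'}$. By (\ref{derivative}) we have $(Sv,v)_{W}=-\|v\|_{W}^{2}$. Since $\|S\|\leq 1$, this implies $Sv=-v$. The components of the isotropic vector $v$ in $W$ and $W^{\perp}$ have the same norm. So $v$ is a multiple of $w-w'$, for unit vectors $w\in W$ and $w'\in W^{\perp}$. The equation $Sv=-v$ then gives $T'w=w'$ and $Sw'=w$. By Lemma \ref{schwarz}, $f$ is isometric along $H$ with plane
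\[
Q=\cc w\oplus\cc w'=\cc v\oplus\cc\,C_{W}v.
\]

It remains to identify $Q$ with $P_{2}$. Again by Lemma \ref{schwarz}, the line $f(a(t))\cap Q$ is spanned by $w+\tanh(t)w'$, or equivalently by $\exp(tS)w$. Therefore, on $Q$ we have
\[
C_{f(a(t))}=\exp(tS)\,C_{W}\exp(-tS)=C_{W}\exp(-2tS),
\]
and so $C_{f(a(t))}v=e^{2t}C_{W}v$. Since $\gamma W=f(a(\ell))$, we obtain
\[
\gamma\,C_{W}v=C_{f(a(\ell))}\,\gamma v=\sigma_{2}(\lambda)e^{2\ell}\,C_{W}v=\sigma_{2}(\lambda^{-1})\,C_{W}v.
\]
But $\sigma_{2}(\lambda^{-1})$ is a simple eigenvalue of $\gamma$ on $V_{2}$, with eigenvector $v'$. Hence $C_{W}v$ is a multiple of $v'$, and $Q=P_{2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $V_{2}$ is indefinite, we apply Theorem \ref{rational}. If $V_{2}$ is definite, then $\Gamma_{0}$ has finite index in the stabilizer of $\Lambda$ in $\SU(V)$. Choose a plane $P\subset V$ such that $P_{1}$ has signature $(1,1)$. Then $\Gamma_{0}\cap\SU(P)$ is an arithmetic subgroup of the anisotropic group $\SU(P)$, and so $\dd(P_{1})$ covers a Shimura curve.
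\end{proof}

\begin{remark}
The degree of $k$ enters through (\ref{monotone}). Over a field of degree $r$, the product $N$ has $r-1$ factors which may increase, and monotonicity is lost. In dimension one, McMullen \cite{McM3} has found a cocompact non-arithmetic lattice with a modular embedding and a split quaternion algebra, over a field of higher degree.
\end{remark}

\section{Applications}\label{applications}

In this section $\Gamma$ is non-arithmetic and $V_{2}$ has signature $(n,1)$ or $(1,n)$. Then $\dd(V_{2})$ is a ball of dimension $n$, and the operator norm is its complex hyperbolic metric. We start with two observations on the modular embedding.

\begin{lemma}\label{descent}
The map $f$ is equivariant under the whole of $\Gamma$, and it is not a biholomorphism.
\end{lemma}

\begin{proof}
Let $G$ be the adjoint $k$-group $\PU(V)$. Conjugation by $\gamma\in\Gamma$ preserves the Zariski dense subgroup $\Gamma_{0}\leq G(k)$, so it is defined over $k$. Hence $\Gamma\leq G(k)$, and $\Gamma$ acts on $\dd(V_{2})$. The map $\gamma^{-1}\circ f\circ\gamma$ is holomorphic, hence harmonic, and it is $\Gamma_{0}$-equivariant. An equivariant harmonic map for a Zariski dense representation is unique \cite{Cor}. So this map equals $f$.

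If $f$ were a biholomorphism, the algebraic integers $\tr\Ad(\gamma)\in\oo_{k}$, for $\gamma\in\Gamma_{0}$, would take the same value at both real places. They would then lie in $\zz$, and $\Gamma$ would be arithmetic by \cite[Corollary 12.2.8]{DM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positivity}]
By Lemma \ref{descent}, the pull back by $f$ of the canonical bundle of $\dd(V_{2})$ descends to a line bundle $K'$ on $X$. We define
\[
R:=K_{X}-K'.
\]
The curvature of $R$ for the natural metric is a positive multiple of the real analytic Hermitian form
\[
\eta(T)=\|T\|^{2}-\|df(T)\|^{2}.
\]
By Lemma \ref{schwarz} we have $\eta\geq 0$, so $R$ is nef. Let $D\subseteq X$ be the set where $\eta$ is degenerate.

Let $x\in\hh^{n}$ lie over $D$, and let $H_{x}$ be the complex totally geodesic subspace tangent to the kernel of $\eta$ at $x$. In the coordinates centered at $x$ and $f(x)$, the equality case of the Schwarz lemma gives $f(\zeta T)=\zeta\,df(T)$ for every unit vector $T$ in this kernel. Thus $f$ restricts to an isometric embedding of $H_{x}$. By Lemma \ref{descent}, we have $H_{x}\neq\hh^{n}$. If $y\in H_{x}$, then $H_{x}\subseteq H_{y}$. In particular $x\in H_{y}$, and by symmetry $H_{x}=H_{y}$. So any two of these subspaces are equal or disjoint.

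Next, we show that each $H_{x}$ has compact image in $X$. Let $d=\dim H_{x}$, and let $L_{0}\cong\SU(d,1)$ be the standard subgroup of $\PU(n,1)$ acting on $H_{x}$. It is generated by unipotent elements. By Ratner's theorem \cite{Rat}, the closure of $\Gamma L_{0}$ is $\Gamma L$, where $L\geq L_{0}$ is a closed connected subgroup and $\Gamma\cap L$ is cocompact in $L$. The group $L$ has no fixed point in the closed ball. Hence it preserves a totally geodesic subspace $H'\supseteq H_{x}$ and acts transitively on its unit tangent vectors, see \cite[Section 4.4]{CG}.

The set of unit vectors $T$ with $\eta(T)=0$ is closed and $\Gamma$-invariant, and it contains those tangent to $H_{x}$. It therefore contains those tangent to $H'$. This gives $H'=H_{x}$, so that $\Gamma\cap L$ acts cocompactly on $H_{x}$.

Thus $D$ is a disjoint union of compact smooth totally geodesic subvarieties. There are at most countably many of them, since each is determined by a finitely generated subgroup of $\Gamma$. On the other hand, $D$ is a compact real analytic set, so it has finitely many connected components. By Sierpi\'nski's theorem, a compact connected Hausdorff space has no non-trivial partition into countably many closed sets. Hence the union is finite.

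In particular $D\neq X$. The form $\eta$ is positive definite outside $D$, so $R^{n}>0$ and $R$ is big. For the same reason $R\cdot C>0$ if $C\not\subseteq D$. If $C\subseteq D$, then $\eta$ vanishes along $C$ and $R\cdot C=0$. This proves (1).

Finally, the proof of Theorem \ref{rational} shows that each isotropic line of $V$ lies on the boundary of a complex geodesic along which $\eta$ vanishes. This proves (2), and it shows that $D$ contains a Shimura curve. The big line bundle $R$ has degree zero on this curve, so it is not numerically proportional to an ample class. Hence $\rho(X)\geq 2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{surfaces}]
Since $\Gamma$ is non-arithmetic, $V_{2}$ has signature $(2,1)$ or $(1,2)$. By Lemma \ref{automatic}, Theorem \ref{positivity} applies. A component $C$ of $D$ is a smooth totally geodesic curve of genus $g\geq 2$. Therefore $K_{X}\cdot C=3(g-1)$, and $C^{2}=1-g<0$ by adjunction.

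Let $H$ be a lift of $C$ and let $\Delta$ be its stabilizer in $\Gamma_{0}$. The map $f$ is isometric along $H$, with some $\Delta$-invariant plane $Q\subset V_{2}$. The vectors of $V_{1}$ fixed by $[\Delta,\Delta]$ form exactly the line orthogonal to the plane spanned by $H$. So this line is defined over $E$, and $H=\dd(P_{1})$ for a plane $P\subset V$. The vectors of $V_{2}$ fixed by $[\Delta,\Delta]$ then form the line $P_{2}^{\perp}$. Since $[\Delta,\Delta]$ acts trivially on the $\Delta$-invariant line $Q^{\perp}$, we get $Q=P_{2}$. By Proposition \ref{closed}, $C$ is a Shimura curve associated to a quaternion algebra $B$ over $\qq$.

Let us construct the covers. The group $\Gamma_{0}$ is Zariski dense in $\SL(V_{1})\times\SL(V_{2})$. Otherwise, by Goursat's lemma, its adjoint traces would agree at the two places, and $\Gamma$ would be arithmetic as in Lemma \ref{descent}. By strong approximation \cite{Wei}, for all large primes $p$ the group $\Gamma_{0}$ surjects onto $\SU(\Lambda/p\Lambda)$, whose order is asymptotic to $p^{16}$. Let $X_{p}$ be the quotient of $\hh^{2}$ by the kernel. Then $c_{2}(X_{p})=O(p^{16})$.

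The group $\Delta$ acts on the line $P^{\perp}$ by units of $E$ all of whose conjugates have absolute value one, that is, by roots of unity. So a finite index subgroup of $\Delta$ acts trivially on $P^{\perp}$, and acts on $P$ through the norm one units of an order of $B$. For large $p$, its image in $\SU(\Lambda/p\Lambda)$ has at most $|\SL_{2}(\zz/p)|<p^{3}$ elements. Thus the image of $\Delta$ has index at least $c'p^{13}$, for some constant $c'>0$.

It follows that the preimage of $C$ in $X_{p}$ has at least $c'p^{13}$ components. They are disjoint and have negative self-intersection, so their classes are linearly independent. This gives the bound on $\rho(X_{p})$.
\end{proof}

\begin{remark}\label{example}
The hypotheses of Corollary \ref{surfaces} are satisfied by the torsion free finite index subgroups of the Deligne--Mostow lattice with weights $(3,3,3,7,8)/12$, see \cite{DM}. This lattice is realized over $\qq(\zeta_{12})$. It is cocompact, because no subset of the weights has sum one. Multiplying the weights by $5$ modulo one gives $(3,3,3,11,4)/12$, of sum two, so the conjugate form is indefinite. The trace field is $\qq(\sqrt{3})$, and the lattice is non-arithmetic.

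Here a component of $D$ can be seen directly. When the point of weight $8/12$ collides with a point of weight $3/12$, we get a curve with weights $(3,3,7,11)/12$, and multiplication by $5$ only permutes these. Its group is the triangle group $(2,6,6)$. This group is arithmetic, and its quaternion algebra is the one of discriminant $6$ over $\qq$, which is indeed split by $\qq(\sqrt{3})$.
\end{remark}

\end{document}
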